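\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\def\K{\mathbb{K}}
\def\cC{\mathcal C}
\def\PG{\mathrm{PG}}
\def\Alt{\mathrm{Alt}}
\def\Sym{\mathrm{Sym}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\begin{frontmatter}

\title{A short proof of the classification of group-coordinatized $3$-nets
in perspective position}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bogya, Korchm\'aros and Nagy determined the dual $3$-nets of order $n\neq 8$ in
$\PG(2,\K)$ that realize a group and are in perspective position, for $\K$
algebraically closed of characteristic $0$ or greater than $n$. We give a shorter
proof. Like theirs, it starts from the Korchm\'aros--Nagy--Pace list of the dual
$3$-nets realizing a group. One polynomial identity then handles all cubic curves
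together and replaces the computations with invariants and Hessians. We also show by
linear algebra that $\Alt_4$ has no realization in any characteristic other than $2$.
This replaces a computer search in characteristic $0$ and settles the cases
$n=12,24,60$ which had been set aside in positive characteristic.
\end{abstract}
\end{frontmatter}

\section{Introduction}

A latin square of order $n$ can sometimes be drawn in a projective plane, with $3n$
points for its rows, columns and symbols, and $n^2$ lines for its cells. The duals of
such configurations occur in the theory of line arrangements as pencils of curves with
three completely reducible members; see \cite{FY,Yuz}. This paper concerns the case
where the lines of a transversal of the latin square are concurrent.

A \emph{dual $3$-net} $\Lambda=(\Lambda_1,\Lambda_2,\Lambda_3)$ of order $n$ in
$\PG(2,\K)$ is formed by three disjoint sets of $n$ points, its \emph{components},
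such that a line which meets two components has exactly one point in each of the
three. Such a line is a \emph{line of $\Lambda$}. The net \emph{realizes}, or is
\emph{coordinatized by}, a group $G$ if the components can be labeled as $\{A(x)\}$,
$\{B(x)\}$, $\{C(x)\}$, $x\in G$, so that $A(x),B(y),C(xy)$ are always collinear. It is
in \emph{perspective position} with \emph{center} $T$ if $T$ lies in no component and
every line joining $T$ to a point of $\Lambda$ is a line of $\Lambda$.

A net of order $1$ is just three collinear points. A net of order $2$ has no center,
because any two of its lines meet in a point of the net. So we take $n\ge3$ when
discussing centers. We prove the following theorem of Bogya, Korchm\'aros and Nagy
\cite[Theorem 1.1]{BKN}. Their hypothesis $n\ne8$ is weakened here to the exclusion of
one group.

\begin{theorem}\label{main}
Let $\K$ be algebraically closed, of characteristic $0$ or greater than $n$. Suppose
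that a dual $3$-net $\Lambda$ of order $n$ in $\PG(2,\K)$ is in perspective position
and realizes a group other than the quaternion group of order $8$. Then one of the
following holds.
\begin{itemize}
\item[\rm(i)] One component lies on a line and the other two on a nonsingular conic.
More precisely, $n$ is odd and in suitable coordinates the components are
\[
\{(\tau,\tau^{-1},0):\tau^n=1\},\quad \{(\tau,\tau^{-1},1):\tau^n=1\},\quad
\{(\tau,\tau^{-1},-1):\tau^n=1\}.
\]
\item[\rm(ii)] $\Lambda$ lies on a nonsingular cubic of $j$-invariant $0$, with
equation $x^3+y^3+z^3=0$ in suitable coordinates, and $\Lambda$ has at most three
centers.
\end{itemize}
\end{theorem}

The net in (i) is the example of \cite[Lemma 4.2]{BKN}, with its parameter scaled
to~$1$.

We quote one result without proof. It is also the starting point of \cite{BKN}, and it
makes no reference to centers. A dual $3$-net is \emph{algebraic} if it lies on a plane
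cubic, possibly reducible, and \emph{triangular} if its components lie on the three
sides of a triangle. It is of \emph{tetrahedron type} if the components split into
halves $\Lambda_k=\Gamma_k\cup\Delta_k$, lying on the pairs of opposite sides of a
quadrangle, so that
\begin{equation}\label{four}
(\Gamma_1,\Gamma_2,\Gamma_3),\quad(\Gamma_1,\Delta_2,\Delta_3),\quad
(\Delta_1,\Gamma_2,\Delta_3),\quad(\Delta_1,\Delta_2,\Gamma_3)
\end{equation}
are triangular dual $3$-nets.

\begin{theorem}[Korchm\'aros, Nagy and Pace {\cite[Theorem 1.1]{KNP3}}]\label{list}
Let $\K$ be as in Theorem \ref{main}. If a dual $3$-net of order $n\ge4$ in
$\PG(2,\K)$ realizes a group $G$, then it is algebraic, or it is of tetrahedron type,
or $G$ is the quaternion group of order $8$, $\Alt_4$, $\Sym_4$ or $\Alt_5$.
\end{theorem}

In \cite{BKN} it is shown that the cross-ratio of the center and the three points of
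$\Lambda$ on a line through it is constant. Triples of lines, conics with a line, and
irreducible cubics are then examined separately. The last case rests on a computation
with the invariants of a binary quartic and with the Hessian of a cubic in Legendre
form. The arguments for conics and for irreducible cubics assume $n\ge5$ and $n\ge7$,
respectively. The groups $\Alt_4$, $\Sym_4$, $\Alt_5$ are excluded in characteristic
$0$ by a Gr\"obner basis computation of Nagy and Pace \cite{NP}. In positive
characteristic they are set aside, and their non-realizability is recorded as a
conjecture in \cite{BN}.

Our approach is to expand the classical linear relation between the three components
in powers of the center. The first two coefficients give the constant cross-ratio of
\cite{BKN}. The remaining ones, which are not used there, determine both the cubic and
the net. The sporadic groups are excluded by a separate argument that needs no center.

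Theorem \ref{main} is obtained as follows. Order $3$ is covered by Proposition
\ref{three}. For $n\ge4$ it suffices, by Theorem \ref{cubic}, to know that $\Lambda$ is
algebraic. For $n=4$ this is Proposition \ref{orderfour}. For $n>4$ it follows from
Theorem \ref{list}, because Proposition \ref{tetra} excludes the tetrahedron type and
Theorem \ref{alt} excludes $\Alt_4$, $\Sym_4$ and $\Alt_5$. None of the proofs below
uses Theorem \ref{list} or a result of \cite{BKN}.

\section{The constant cross-ratio and a polynomial identity}

We represent a point by a vector $(x,y,z)$, and identify this vector with the linear
form $xX+yY+zZ$. The form vanishes at $(X,Y,Z)$ exactly when the line with these
coordinates passes through the point. The following lemma is well known, see
\cite{Yuz} and \cite[Section 2]{KNPk}, and holds over every field.

\begin{lemma}\label{pencil}
For a dual $3$-net, let $F_k$ be the product of the linear forms representing the
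points of $\Lambda_k$. Then $\alpha_1F_1+\alpha_2F_2+\alpha_3F_3=0$ for some nonzero
scalars $\alpha_k$.
\end{lemma}

\begin{proof}
Let $c\in\Lambda_3$. On the line $c=0$ of the dual plane, $F_1$ and $F_2$ have the same
$n$ simple zeros, namely the lines of $\Lambda$ through $c$. So $c$ divides
$F_1-\rho_cF_2$ for some $\rho_c\neq0$. The line joining two points $c,c'\in\Lambda_3$
misses $\Lambda_1\cup\Lambda_2$, and evaluating at this line gives $\rho_c=\rho_{c'}$.
Hence $F_3$ divides the nonzero form $F_1-\rho_cF_2$, which has the same degree.
\end{proof}

Until the end of Section \ref{secsmall}, $\K$ is as in Theorem \ref{main}, and
$\Lambda$ is any dual $3$-net of order $n\ge3$ with a center $T=(0,0,1)$. No group is
assumed. The characteristic is not $2$ or $3$, and $T$ is the form $Z$.

The next proposition is the constant cross-ratio property of
\cite[Proposition 2.3]{BKN}, written in vectors. For $4$-nets that property goes back
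to \cite[Proposition 3.1]{KNPk}.

\begin{proposition}\label{normal}
There are vectors $m_1,\dots,m_n$, pairwise linearly independent modulo $Z$, and
distinct scalars $r_1,r_2,r_3$ such that
\[
\Lambda_k=\{m_i+r_kZ:1\le i\le n\},\qquad
\sum_k r_k=\sum_k\alpha_k=\sum_k\alpha_kr_k=0 .
\]
Here the $\alpha_k$ are those of Lemma \ref{pencil} for these representatives.
\end{proposition}

\begin{proof}
Write the point of $\Lambda_k$ on the $i$th line through $T$ as $\ell_i+z_{ik}Z$, where
$\ell_1,\dots,\ell_n$ are pairwise independent forms in $X,Y$. The coefficients of
$Z^0$ and $Z^1$ in Lemma \ref{pencil} give
\[
\sum_k\alpha_k=0,\qquad
\sum_i\Bigl(\sum_k\alpha_kz_{ik}\Bigr)\prod_{j\ne i}\ell_j=0 .
\]
Reducing modulo $\ell_i$, we get $\sum_k\alpha_kz_{ik}=0$ for every $i$. The plane
$\sum_k\alpha_kz_k=0$ of $\K^3$ has a basis $(1,1,1)$, $(r_1,r_2,r_3)$ with
$\sum_kr_k=0$. Thus $z_{ik}=s_i+d_ir_k$. The three points on each line are distinct, so
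$d_i\neq0$ and the $r_k$ are distinct. Put $m_i=(\ell_i+s_iZ)/d_i$. This rescaling
divides $F_1,F_2,F_3$ by the same scalar and does not affect the $\alpha_k$.
\end{proof}

Let $E_j$ be the $j$th elementary symmetric function of the forms $m_1,\dots,m_n$, with
$E_0=1$, and put $\sigma_j=\sum_k\alpha_kr_k^j$. Since $F_k=\sum_jr_k^jE_{n-j}Z^j$ and
$\sigma_0=\sigma_1=0$, Lemma \ref{pencil} becomes
\begin{equation}\label{identity}
\sum_{j=2}^n\sigma_jE_{n-j}Z^j=0 .
\end{equation}
The Vandermonde determinant of the $r_k$ is nonzero, so $\sigma_2\ne0$, and we scale
the $\alpha_k$ to have $\sigma_2=1$. Write
\[
(t-r_1)(t-r_2)(t-r_3)=t^3+\lambda t+\mu .
\]
The scalars $\lambda,\mu$ are not both zero. From
$\sigma_{j+3}=-\lambda\sigma_{j+1}-\mu\sigma_j$ we obtain
\begin{equation}\label{sigma}
\sigma_2=1,\quad\sigma_3=0,\quad\sigma_4=-\lambda,\quad\sigma_5=-\mu,\quad
\sigma_6=\lambda^2 .
\end{equation}
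All of this remains valid after a linear change of coordinates fixing $(0,0,1)$.

\section{Tetrahedron type dual $3$-nets in perspective position}

The counting argument in the following proof is taken from \cite[Section 3]{BKN}.

\begin{proposition}\label{tetra}
If $n>4$, then $\Lambda$ is not of tetrahedron type.
\end{proposition}

\begin{proof}
Suppose it is. Every line of $\Lambda$ belongs to one of the four nets \eqref{four}. So
two lines through $T$, say the $i$th and the $j$th, belong to the same one. For
$k=1,2,3$, the $k$th side of its triangle joins $m_i+r_kZ$ to $m_j+r_kZ$. Then all
three sides pass through the point $m_i-m_j$, which is impossible.
\end{proof}

\section{Algebraic dual $3$-nets in perspective position}

\begin{theorem}\label{cubic}
If $n\ge4$ and $\Lambda$ lies on a cubic $\cC$, then {\rm(i)} or {\rm(ii)} of Theorem
\ref{main} holds.
\end{theorem}

\begin{proof}
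The center is not on $\cC$. Otherwise each of the $n\geq4$ lines of $\Lambda$ through
$T$ would have four points on $\cC$ and be contained in it. So, after completing the
cube, $\cC$ has an equation
\[
z^3+P(x,y)z+Q(x,y)=0
\]
with binary forms $P,Q$ of degrees $2,3$. Write $m_i=(v_i,s_i)$, where the
$v_i\in\K^2$ are pairwise independent. The roots of $z^3+P(v_i)z+Q(v_i)$ are the three
numbers $s_i+r_k$, and their sum is zero. Hence
\[
s_i=0,\qquad P(v_i)=\lambda,\qquad Q(v_i)=\mu\qquad(1\le i\le n).
\]
Now the $E_j$ involve only $X$ and $Y$, so each term of \eqref{identity} vanishes:
\begin{equation}\label{terms}
\sigma_jE_{n-j}=0\quad(2\le j\le n).
\end{equation}
In particular, $E_{n-2}=0$ and $\sigma_n=0$.

\smallskip\noindent
\emph{Step 1: $\cC$ contains no line other than, possibly, $z=0$.}
A line in $\cC$ misses $T$, so it has an equation $z=ux+wy$. It meets each line of
$\Lambda$ through $T$ in a point of $\Lambda$. These $n\ge4$ collinear points must lie
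in a single component $\Lambda_k$. So every form $m_i$ takes the value $r_k$ at
$(X,Y)=(u,w)$, and $E_{n-2}=0$ gives $\binom n2r_k^{n-2}=0$. Thus $r_k=0$ and $u=w=0$.

\smallskip\noindent
\emph{Step 2: $\lambda\mu=0$.}
Otherwise $\sigma_4,\sigma_5,\sigma_6\ne0$ by \eqref{sigma}, and $\sigma_n=0$ forces
$n\ge7$. The binary sextic $\mu^2P^3-\lambda^3Q^2$ vanishes at every $v_i$, so it is
zero. By unique factorization, $P$ and $Q$ are multiples of the square and the cube of
one linear form. Then $\cC$ splits into lines, contrary to Step~1.

\smallskip\noindent
\emph{Step 3: if $\mu=0$, then {\rm(i)} holds.}
The cubic form $Q$ vanishes at every $v_i$, so $Q=0$. Thus $\cC$ is the line $z=0$
together with the conic $z^2+P=0$. The conic is nonsingular by Step~1, so we may take
$P=-xy$. After ordering the components and rescaling the $m_i$ and $r_k$ by a common
factor, $(r_1,r_2,r_3)=(0,1,-1)$. Then $\lambda=-1$ and $v_i=(\tau_i,\tau_i^{-1})$.

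Since $\alpha_2=\alpha_3=\frac12$, we have $\sigma_j=1$ for all even $j\ge2$. By
\eqref{terms}, $n$ is odd and $E_j=0$ for all odd $j<n$. Let $e_j$ be the $j$th
elementary symmetric function of the $\tau_i$. The coefficients of $X^j$ and $Y^j$ in
$E_j$ are $e_j$ and $e_{n-j}/e_n$. Therefore $e_1=\dots=e_{n-1}=0$, that is, the
$\tau_i$ are the roots of $t^n-c^n$ for some $c\neq0$. The map
$(x,y,z)\mapsto(x/c,cy,z)$ gives the coordinates in (i).

\smallskip\noindent
\emph{Step 4: if $\lambda=0$, then {\rm(ii)} holds.}
Now $P=0$, and $Q$ is not a cube by Step~1. Suppose that $Q$ has a double factor. Then
$\cC$ can be written as $z^3=x^2y$. As $\mu\ne0$, the points of $\Lambda$ have the form
$(1,u^3,u)$. The parameters $u$ of three distinct collinear points of this form have
sum zero. Adding this relation over the lines of $\Lambda$ through a point of
$\Lambda_1$ with parameter $u$, we see that $-nu$ is the sum of all parameters in
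$\Lambda_2\cup\Lambda_3$. So all points of $\Lambda_1$ have the same parameter, which
is absurd.

Hence $Q$ has three distinct factors and can be brought to $x^3+y^3$. Thus $\cC$ is the
Fermat cubic, which is nonsingular with $j$-invariant $0$. The polar conic of $T$ is
the double line $z^2=0$. The same reasoning applies to $\cC$ and any other center.
Since $\cC$ is irreducible, it leads to Step~4 again, so the polar conic of every
center is a double line. The polar conic of $(t_1,t_2,t_3)$ is
$t_1x^2+t_2y^2+t_3z^2=0$. Hence every center is one of the three vertices of the
coordinate triangle.
\end{proof}

\section{Dual $3$-nets of small order in perspective position}\label{secsmall}

\begin{proposition}\label{orderfour}
If $n=4$, then $\Lambda$ is algebraic.
\end{proposition}

\begin{proof}
Identity \eqref{identity} reads $E_2=\lambda Z^2$. The quadratic form
$\sum_{i<j}x_ix_j$ on $\K^4$ is nondegenerate in characteristic other than $2$ and $3$,
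so it has rank at least $2$ on every hyperplane. Therefore the linear map
$(m_1,\dots,m_4):\K^3\to\K^4$ is not injective. This means that the points $m_i$ lie on
a line. The line misses $T$, so we may assume $m_i=(v_i,0)$, and then $\lambda=0$. By
interpolation there is a binary cubic form $Q$ with $Q(v_i)=\mu$ for all four $i$. The
cubic $z^3+Q(x,y)=0$ contains $\Lambda$.
\end{proof}

\begin{proposition}\label{three}
If $n=3$, then {\rm(ii)} of Theorem \ref{main} holds.
\end{proposition}

\begin{proof}
Identity \eqref{identity} reads $m_1+m_2+m_3=0$. So we may assume
$m_i=(\omega^i,\omega^{2i},0)$, where $\omega$ is a primitive cube root of unity. Then
$\Lambda$ lies on
\[
z^3+\lambda xyz+s^3x^3+t^3y^3=0\qquad\text{whenever } s^3+t^3=\mu .
\]
If $\lambda=0$, take $s^3=t^3=\mu/2$. Otherwise choose $s,t$ so that also
$6st=\lambda$; the left side then equals
$\frac13\sum_{k=0}^2(z+\omega^ksx+\omega^{2k}ty)^3$. In both cases it is a sum of cubes
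of three independent linear forms.

For each line of $\Lambda$, exactly two other lines of $\Lambda$ share no point of
$\Lambda$ with it. So it carries at most one center. Every center lies on one of the
three lines of $\Lambda$ through a fixed point of $\Lambda_1$, and hence there are at
most three centers.
\end{proof}

\section{Dual $3$-nets realizing $\Alt_4$}

In this section $\K$ is any field of characteristic other than $2$, and no center is
assumed. Write the Klein four-group additively as $V=\{0,1,2,3\}$. The next lemma says
that every realization of $V$ is a projection of the Reye configuration. Such
projections are classical; see \cite[Section 7]{Dol}.

\begin{lemma}\label{klein}
Let the points $a_i,b_i,c_i$, $i\in V$, form a dual $3$-net in which
$a_i,b_j,c_{i+j}$ are collinear. Their vectors can be chosen so that $c_i=b_0-2a_i$ for
all $i\in V$, and
\[
b_0=a_0+a_1+a_2+a_3,\qquad b_i=a_0+a_i-a_j-a_k\quad\text{for }\{i,j,k\}=\{1,2,3\}.
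\]
With this choice,
\begin{equation}\label{meet}
b_0b_1-b_2b_3=4(a_0a_1-a_2a_3).
\end{equation}
\end{lemma}

\begin{proof}
Scale $a_i$ and $c_i$ so that $c_i=b_0-2a_i$. Put $d=b_0-a_0-a_1-a_2-a_3$ and
$w_i=a_0+a_i-a_j-a_k$. The point $b_i$ lies on the line through $a_0,c_i$ and on the
line through $a_i,c_0$. So it is represented by $c_i-2a_0=c_0-2a_i=d-w_i$. In the same
way it is represented by $c_k-2a_j=c_j-2a_k=d+w_i$. If $d$ were nonzero, it would
represent each of $b_1,b_2,b_3$. So $d=0$ and we can take $b_i=w_i$. Finally,
\eqref{meet} follows from $b_0b_1=(a_0+a_1)^2-(a_2+a_3)^2$ and
$b_2b_3=(a_0-a_1)^2-(a_2-a_3)^2$.
\end{proof}

\begin{theorem}\label{alt}
In characteristic other than $2$, no dual $3$-net in $\PG(2,\K)$ realizes a group
containing $\Alt_4$.
\end{theorem}

\begin{proof}
The points labeled by a subgroup form a dual $3$-net, so suppose that $G=\Alt_4$ is
realized. Identify $V$ with the normal four-subgroup of $G$. For cosets $U=xV$ and
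$W=Vy$, the points $a_v=A(xv)$, $b_v=B(vy)$, $c_v=C(xvy)$, $v\in V$, form a net as in
Lemma \ref{klein}.

The quadratic forms in $X,Y,Z$ are the vectors of a projective space $\PG(5,\K)$. Fix
an involution $g\in V$, and give it the label $1$. For a coset $U$, let $L_U$ be the
line of $\PG(5,\K)$ spanned by the two products $A(x)A(xg)$, $x\in U$. For a coset $W$,
let $M_W$ be the line spanned by the two products $B(y)B(gy)$, $y\in W$. In the
notation above,
\[
L_U=\langle a_0a_1,a_2a_3\rangle,\qquad M_W=\langle b_0b_1,b_2b_3\rangle .
\]
These lines are distinct. Indeed, at the line of the net through $a_0$ and $b_0$, the
forms $a_0a_1$ and $b_0b_1$ vanish while $a_2a_3$ does not. So $b_0b_1\in L_U$ would
make $b_0b_1$ proportional to $a_0a_1$, against unique factorization. By \eqref{meet},
$L_U$ and $M_W$ therefore meet in the single point $a_0a_1-a_2a_3$, where the $a_v$ are
scaled as in Lemma \ref{klein}.

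\smallskip\noindent
\emph{Step 1: the three lines $L_U$ and the three lines $M_W$ together span
$\PG(5,\K)$.}
Otherwise a nonzero linear functional $\varphi$ vanishes on all six. For the nonzero
symmetric bilinear form $f(u,w)=\varphi(uw)$ on $\K^3$, each of the pairs
$\{A(x),A(xg)\}$ and $\{B(y),B(gy)\}$ is orthogonal. Together with $\{C(xy),C(xgy)\}$,
these two pairs form a dual $3$-net of order $2$. So by Lemma \ref{pencil} the third
pair is orthogonal too. Now $xgy=xy\cdot y^{-1}gy$, and all involutions of $\Alt_4$ are
conjugate. Hence the four points $C(v)$, $v\in V$, are pairwise orthogonal.

These four points span $\K^3$, since in Lemma \ref{klein} we have $\sum_vc_v=2b_0$, and
$c_0,c_1,b_0$ are not collinear. They also satisfy a linear relation, which involves at
least two of them. Each point involved is orthogonal to itself as well, so it lies in
the radical of $f$. The radical is therefore a line through two points of $\Lambda_3$,
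and $f$ has rank $1$. For a form of rank $1$, every orthogonal pair has a member in the
radical. So this line also contains $A(x)$ or $A(xg)$, a contradiction.

\smallskip\noindent
\emph{Step 2: the six lines have a common point.}
Suppose that two lines $L_U$ are skew. The $3$-space they span contains every $M_W$,
and so it meets the third line $L_U$. Then all six lines lie in a hyperplane, contrary
to Step~1. Hence the $L_U$ meet pairwise, and in the same way so do the $M_W$. Pairwise
intersecting lines are coplanar or concurrent, and Step~1 excludes the first
alternative.

\smallskip\noindent
\emph{Step 3: the contradiction.}
Take $U=V$, with $a_v=A(v)$, and two distinct cosets $W,W'$. Let Lemma \ref{klein} give
the vectors $a_v$ for $(V,W)$, and the vectors $t_va_v$ for $(V,W')$. We may assume
$t_0=1$. By Step~2, $L_V\cap M_W=L_V\cap M_{W'}$, which says that $t_1=t_2t_3$. Since
$g$ was an arbitrary involution, also $t_2=t_1t_3$ and $t_3=t_1t_2$. Thus $t_1,t_2,t_3$
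are signs with product $1$. By Lemma \ref{klein}, the vector $\sum_vt_va_v$ then
represents a point $B(y)$ with $y\in W$, and also a point $B(y')$ with $y'\in W'$. This
contradicts $W\neq W'$.
\end{proof}

\end{document}
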